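\documentclass[aps,10pt,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\lam}{\lambda_{eff}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hs}{\mathcal{H}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Time-optimal full charging of a quantum battery by a charger of unknown photon number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vianna and Santos showed that two harmonic oscillators can fully charge a two-level battery when one is empty and the other holds a single excitation. In this paper we show, for the same effective Hamiltonian with time-dependent controls, that one pulse charges the battery exactly for \emph{every} state of the input oscillator with between $1$ and $N$ photons. The shortest such pulse lasts $(1+o(1))\sqrt{\ln N}$ times the single-photon charging time. For an arbitrary set of photon numbers $m$, exact charging in finite time is possible if and only if $\sum 1/m$ converges. For a photon-added thermal input and an empty second oscillator, the least time needed to reach an error $\epsilon$ grows only as $\sqrt{\ln\ln(1/\epsilon)}$, again with a sharp constant. The lower bounds follow from a speed limit valid for all controls. We also apply the pulse to qubit resetting and to a string of batteries.
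\end{abstract}

\maketitle

\section{Introduction}

Two basic questions about a quantum battery are how completely and how fast it can be charged~\cite{Campaioli}. When the charger is itself a quantum system, both answers depend on its state, because correlations built during the transfer can leave the battery mixed~\cite{Andolina}.

A classical drive cannot purify a two-level battery, so full charging from a mixed state needs an auxiliary system that takes up the entropy. In Ref.~\cite{Santos23} this role is played by a quantized mode. Vianna and Santos~\cite{VS} quantized the energy source as well. In their scheme a Raman transition moves a photon from a left oscillator to a right one and excites the battery. With the right mode empty and exactly one photon on the left, any battery state is fully charged in the time $\pi/2\lam$, where $\lam$ is the effective coupling. A selective interaction~\cite{Santos01} lets the same be done with any other known Fock state. It does not work for an uncertain photon number, since each number has its own resonance and its own Rabi frequency.

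Number-independent transfers have been studied in other settings. Adiabatic passage achieves them approximately~\cite{Um}, and so do frequency combs with one tone per photon number~\cite{Gertler,Kudra}. Composite pulses and quantum signal processing give number-resolved control for Jaynes--Cummings and dispersive couplings~\cite{Mischuck,Fong,Majumdar}, and a speed limit is known for parity mapping with resonant sidebands~\cite{Ryan}. To our knowledge, the minimal duration of an exact number-independent Raman transfer has not been determined.

In this work we determine it asymptotically. If $T_N$ is the least time in which one pulse fully charges the battery for all photon numbers $1,\dots,N$, then
\begin{equation}
T_N=\frac{\pi}{2\lam}\sqrt{\ln N}\,\big(1+o(1)\big),
\label{headline}
\end{equation}
with couplings that never exceed those of Ref.~\cite{VS}. For comparison, ideal selective flips applied one after another take $\sum_{m\le N}\pi/(2\lam\sqrt m)\simeq\pi\sqrt N/\lam$. The Landau--Zener estimate for a single adiabatic sweep with error $\epsilon$ is proportional to $\ln N\,\ln(1/\epsilon)$.

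Our main tool is that the charging dynamics is the Kaup--Newell spectral problem~\cite{KN}, with the photon number as spectral parameter. Its trace formula is known~\cite{KN,BP}. Pulse design by inverse scattering is established in magnetic resonance, for the Zakharov--Shabat problem~\cite{Rourke,Epstein}.

We first reduce the dynamics to this spectral problem. We then state a speed limit and two constructions, combine them into Eq.~\eqref{headline}, and apply the result to realistic input states and to several batteries. The appendices prove the three ingredients.

\section{Effective dynamics with time-dependent controls}

The battery levels $\ket g$ and $\ket e$ couple to modes $L$ and $R$ through a third level, detuned by $\Delta>0$. After that level is eliminated, the Hamiltonian of Ref.~\cite{VS} reads, up to a multiple of the identity,
\begin{equation}
\frac{H}{\hbar}=-\frac1\Delta\Big[g_L^2\,\hat a_L^\dagger\hat a_L\,\hat\sigma_{gg}+|g_R|^2\,\hat a_R^\dagger\hat a_R\,\hat\sigma_{ee}+\big(g_Lg_R\,\hat a_L\hat\sigma_{eg}\hat a_R^\dagger+\mathrm{h.c.}\big)\Big]+\delta\,\hat\sigma_z .
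\label{H}
\end{equation}
There the couplings are constants $\Omega_L,\Omega_R$ and the Stark drive $\delta$ is static. We allow any integrable $\delta(t)$, and any measurable couplings with
\[
0\le g_L(t)\le\Omega_L,\qquad |g_R(t)|\le\Omega_R .
\]
No control drives the battery transition directly. We write $\lam=\Omega_L\Omega_R/\Delta$ and $\chi=\Omega_R/\Omega_L$. All statements below concern Eq.~\eqref{H}. The ratio $\chi$ is arbitrary but fixed, and constants denoted by $C$ or implied by $O(\cdot)$ depend only on $\chi$.

Let the right mode start in the vacuum, as in the optimal regime of Ref.~\cite{VS}. The states $\ket{m,e,0}$ and $\ket{0,g,0}$ only acquire phases, and each doublet $\{\ket{m,g,0},\ket{m-1,e,1}\}$ is invariant. Let $P_m=\sin^2\theta_m$, with $0\le\theta_m\le\pi/2$, be the transfer probability in doublet $m$. If battery and left mode have initial joint populations $p_{g,m}$, the battery ends up uncharged with probability
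\begin{equation}
p_{g,0}+\sum_{m\ge1}p_{g,m}(1-P_m).
\label{error}
\end{equation}
Initial coherences and correlations do not enter. A pulse therefore fully charges every battery state, for every left state supported on a set $\M\subset\{1,2,\dots\}$, exactly when $P_m=1$ for all $m\in\M$. We call $T(\M)$ the infimum of the durations of such pulses, so that $T_N=T(\{1,\dots,N\})$. With constant controls only a resonant doublet can be inverted, so $\M$ can contain just one number.

Introduce the clock $s=\Delta^{-1}\int_0^tg_L^2\,dt'$. Write the complex conjugates of the two doublet amplitudes as $e^{-i(ms+\int\delta)}A$ and $e^{-i[ms+\int(|g_R|^2/\Delta-\delta)]}B$. The Schr\"odinger equation becomes
\begin{equation}
\frac{d}{ds}\begin{pmatrix}A\\B\end{pmatrix}=\begin{pmatrix}0&-z\bar f\\ zf& iw\end{pmatrix}\begin{pmatrix}A\\B\end{pmatrix},\qquad w=z^2=m,
\label{KN}
\end{equation}
where all controls are contained in the $m$-independent function
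\begin{equation}
f=-i\,\frac{\bar g_R}{g_L}\exp\Big[i\int_0^t\Big(\frac{|g_R|^2}{\Delta}-2\delta\Big)dt'\Big].
\end{equation}
Equation~\eqref{KN} is the Kaup--Newell system. Let $S$ be the final value of $s$, and let $E=\int_0^S|f|^2ds$. The bounds on the couplings show that a pulse of duration $T$ has
\begin{equation}
S\le\lam T/\chi,\qquad E\le\chi\lam T .
\label{budget}
\end{equation}
Conversely, any $f\in L^2(0,S)$ is realized by $g_L=\Omega_L\min(1,\chi/|f|)$ and $|g_R|=g_L|f|$, in the time
\begin{equation}
\lam T=\int_0^S\max\big(\chi,|f|^2/\chi\big)ds\le\chi S+E/\chi .
\label{cost}
\end{equation}

\section{Protocol for charging or resetting}

We describe charging. Exchanging $e\leftrightarrow g$ and $L\leftrightarrow R$ turns each statement into one about resetting, with an empty left mode and the photons on the right.

\subsection{A speed limit for all controls}

\emph{Every pulse of duration $T$ satisfies}
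\begin{equation}
\sum_{m\ge1}\frac{\theta_m^2}{m}\le(\lam T)^2+C(1+\lam T)^{3/2}.
\label{limit}
\end{equation}
The proof is in Appendix A. A single resonant doublet has $\theta_m=\sqrt m\,\lam T$, so the leading term cannot be lowered.

In first-order perturbation theory $\theta_m/\sqrt m$ is a Fourier coefficient of $f$, and Eq.~\eqref{limit} reduces to Bessel's inequality. This explains its form but does not prove it. At full inversion the dynamics is not perturbative, and the coupling $\sqrt m\,|f|$ can far exceed the spacing between resonances. The content of Eq.~\eqref{limit} is that these nonlinear effects give no advantage at leading order.

\subsection{Repeated sweeps}

An explicit pulse comes close to the limit. Keep both couplings at their maximal values and set
\begin{equation}
J=\Big\lceil\frac{\sqrt{\ln2N}}{4\chi}\Big\rceil,\qquad\kappa=\frac{8\chi^2J^2}{\pi}.
\end{equation}
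The pulse consists of $J$ sweeps, labelled $k=0,\dots,J-1$. In sweep $k$ the local clock runs over $0\le s\le2\pi$, and
\begin{equation}
f=\chi\exp\Big(i\int_0^s\omega_k\,ds'\Big),\qquad\omega_k(s)=e^{\kappa s}+2\chi^2k .
\label{sweep}
\end{equation}
This corresponds to the Stark drive $2\delta=(\Omega_R^2-\Omega_L^2\omega_k)/\Delta$, with the phase of $f$ reset between sweeps. It is a selective drive whose selected photon number $\omega_k$ runs exponentially through the ladder.

Each sweep is far from adiabatic and rotates every high doublet by nearly the same small angle $\pi/2J$. The doublets are equally spaced, so these rotations can add coherently, as in Landau--Zener--St\"uckelberg interference~\cite{Shevchenko}. The offset $2\chi^2k$ cancels the number-dependent Stark phase that would otherwise spoil the interference. The pulse can also be read as a comb whose peak amplitude is kept low by chirping~\cite{Schroeder}.

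Appendix B proves that \emph{this pulse lasts $\lam T=2\pi\chi J$ and gives}
\begin{equation}
\frac\pi2-\theta_m=O(J^{-1/3})\qquad\text{\emph{uniformly for }}J^6\le m\le N .
\label{sweepresult}
\end{equation}

\subsection{Universal optimization}

The remaining errors can be removed exactly, by the following result of Appendix C. \emph{Let the doublets $m\in\M$ be in arbitrary known pure states, with excited populations $\sin^2\theta_m$. Suppose that $Q=\sum_{m\in\M}(\pi/2-\theta_m)^2/m$ is finite. Then some pulse of duration}
\begin{equation}
\lam T\le C\big(1+\sqrt Q\big)
\label{steer}
\end{equation}
\emph{brings all of them exactly to $\theta_m=\pi/2$.}

After the sweeps, Eq.~\eqref{sweepresult} and $\ln N=O(J^2)$ give
\[
Q=O(1+\ln J)+O(J^{-2/3}\ln N)=O(J^{4/3}).
\]
The correction therefore costs $O(J^{2/3})$, while the sweeps cost $\frac\pi2\sqrt{\ln N}+O(1)$. For the converse we put $\theta_1=\dots=\theta_N=\pi/2$ in Eq.~\eqref{limit}. This proves our main result: \emph{for all $N\ge2$,}
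\begin{equation}
\frac\pi2\sqrt{\ln N}-C(\ln N)^{1/4}\le\lam T_N\le\frac\pi2\sqrt{\ln N}+C(\ln N)^{1/3}.
\label{main}
\end{equation}

For a general set, let $\Hs=\sum_{m\in\M}1/m$. Equation~\eqref{limit}, together with Eq.~\eqref{steer} applied to $\theta_m=0$, shows that \emph{$T(\M)$ is finite if and only if $\Hs$ is finite, and then}
\begin{equation}
\frac\pi2\sqrt\Hs-C\big(1+\Hs^{1/4}\big)\le\lam T(\M)\le C\big(1+\sqrt\Hs\big).
\label{muntz}
\end{equation}
For example, one finite pulse inverts all doublets whose $m$ is a perfect square. No finite pulse inverts all doublets with odd $m$.

\subsection{Resource consumption for realistic input states}

Let the left mode have populations $p_m$ and be uncorrelated with a battery of ground population $p_g$. Equation~\eqref{error} becomes $p_g(p_0+\epsilon)$, where $\epsilon=\sum_{m\ge1}p_m(1-P_m)$. The vacuum term is unavoidable, and it vanishes for the single-photon added thermal state (SPATS) of Ref.~\cite{VS}. With fixed couplings and a static drive, at least one of the doublets $m=1,2$ is detuned by half their spacing or more. For a SPATS at nonzero temperature, $\epsilon$ then stays bounded away from zero at all times.

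Time-dependent control removes this floor. Suppose that
\[
e^{-c_1m\ln(m+1)}\le p_m\le c_2e^{-c_3m}\qquad(m\ge1)
\]
for positive constants $c_i$. This covers the SPATS and displaced thermal states at any nonzero temperature, and nonvacuum coherent states. \emph{The least time needed to reach the error $\epsilon$ is}
\begin{equation}
\lam T=\Big(\frac\pi2+o(1)\Big)\sqrt{\ln\ln(1/\epsilon)},\qquad\epsilon\to0 .
\label{loglog}
\end{equation}
For the upper bound, use Eq.~\eqref{main} with a cutoff $N$ proportional to $\ln(1/\epsilon)$, so that the tail beyond $N$ weighs at most $\epsilon$. For the lower bound, fix $0<r<1$. When $\epsilon$ is small, every $m\le[\ln(1/\epsilon)]^r$ has $p_m\ge\sqrt\epsilon$, and hence $1-P_m\le\sqrt\epsilon$. Equation~\eqref{limit} gives $(\lam T)^2\ge(r\pi^2/4-o(1))\ln\ln(1/\epsilon)$, and we let $r\to1$.

Suppose instead that we only know that $p_0=0$ and that the mean photon number is at most a fixed $\bar n>1$. \emph{The least time that guarantees the error $\epsilon$ for all such states is}
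\begin{equation}
\lam T=\Big(\frac\pi2+o(1)\Big)\sqrt{\ln(1/\epsilon)} .
\end{equation}
The upper bound follows from Markov's inequality with $N=\lceil\bar n/\epsilon\rceil$. For the lower bound, mix $\ket1$ and $\ket m$, giving the latter the weight $\min\{1,(\bar n-1)/(m-1)\}$. This forces $P_m\to1$ uniformly for $m\le\epsilon^{-r}$, and Eq.~\eqref{limit} applies as before.

\section{Charging multiple batteries}

Consider $K$ independent batteries, each in a diagonal state with $0<p_g<1$, that meet the charger one at a time. Even if the left mode starts in a Fock state, its photon number is uncertain after the first collision. A static drive therefore cannot fully charge the second battery.

Our pulse has no such difficulty, provided the right mode is emptied between collisions. Let the left mode hold at most $N$ photons. In each collision a battery in $\ket g$ takes one photon if any is left, and a battery in $\ket e$ takes none. If there are initially $m$ photons and $X$ batteries in $\ket g$, exactly $\min(m,X)$ excitations are delivered. No protocol delivers more, because $\hat a_L^\dagger\hat a_L+\sum\hat\sigma_{ee}$ is conserved. In particular, any left state with between $K$ and $N$ photons fully charges all $K$ batteries, at the cost~\eqref{main} per collision.

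The emptying step cannot be dropped. Without it, $\hat a_R^\dagger\hat a_R-\sum\hat\sigma_{ee}$ is conserved as well. The battery populations commute with both conserved quantities, so dephasing the initial state with respect to them changes no outcome. Only the joint photon-number distribution of the charger then matters. Take two batteries and any populated pair $(m,n)$. The orthogonal states $\ket{m,eg,n}$ and $\ket{m,ge,n}$ are both populated and lie in the same sector. That sector contains at most one state with both batteries excited, namely $\ket{m-1,ee,n+1}$. By unitarity, no charger state and no control can fully charge both batteries.

The dephasing argument also shows that a displaced thermal state and its dephased version deliver the same energy. The gain that Ref.~\cite{VS} attributes to the coherence of this state thus comes from its photon-number distribution.

\section{Discussion}

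The results have three limitations.

First, Eq.~\eqref{H} describes the three-level system only when $\Delta$ is large compared with $\Omega_L\sqrt N$, with $\Omega_R$, and with the amplitude and bandwidth of the controls. The limit of large $\Delta$ is thus taken before that of large $N$. Equation~\eqref{main} measures time in units of the single-photon charging time at the same $\Delta$, and is not a comparison with resonant schemes.

Second, the right mode is assumed empty and dissipation is neglected. If the right mode is independent and diagonal, with vacuum population $1-\eta$, linearity shows that the error grows by at most $\eta$. We make no optimality claim in that case.

Third, the sweeps are explicit, but the exact correction is obtained from an existence argument and uses attenuated couplings. Its control is square integrable, so smooth controls approximate it arbitrarily well for finite $\M$. We have not optimized the constants $C$, and the asymptotic regime may require large $N$.

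\section{Conclusion and follow-ups}

Full charging by a bimodal quantum charger does not require a known photon number. Allowing any number from $1$ to $N$ multiplies the minimal charging time by $(1+o(1))\sqrt{\ln N}$, and the sum $\sum1/m$ decides which sets of photon numbers can be handled in finite time. Natural next steps are to find the sharp constant in Eq.~\eqref{muntz} for sparse sets, and the optimal time when both modes have uncertain photon numbers.

\appendix

\section*{Appendix A: General analytical results for the speed limit}

Put $\tau=\lam T$. Adding idle time does not change $\theta_m$, so we may assume that $\tau$ is large. By Eq.~\eqref{budget}, we may extend $f$ by zero so that $S=\tau/\chi$ and $SE\le\tau^2$. Each $\theta_m$ is continuous in $f\in L^2$, so we may take $f\in C_c^\infty(0,S)$. Let $\Psi_w=(A,B)$ solve Eq.~\eqref{KN} for complex $w$, starting from $(1,0)$, and set $a(w)=A(S,w)$.

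\subsection*{1. Trace formula}

We recall this known identity~\cite{KN,BP} in our conventions. With $\tilde B=B/z$,
\begin{equation}
A'=-w\bar f\tilde B,\qquad\tilde B'=fA+iw\tilde B .
\label{Btilde}
\end{equation}
Thus $a$ is entire, $a(0)=1$, and $|A|^2+w|\tilde B|^2=1$ for real $w$. It follows that $\mu(t)=-\ln|a(t)|$ satisfies $\mu(t)/t\ge0$ for real $t\ne0$.

The combination $D=w\tilde B-ifA$ obeys
\[
A'=-i|f|^2A-\bar fD,\qquad D'=i(w+|f|^2)D-(if'+|f|^2f)A .
\]
For $\operatorname{Im}w\ge0$, Gronwall's inequality bounds $A$, $D$ and $A'$ uniformly in $w$. One integration by parts in the Duhamel formula for $D$ then gives $D\to0$ at the rate $1/|w|$. Hence $A\to\exp(-i\int_0^s|f|^2)$ at the same rate, uniformly in $s$. So $a$ has finitely many zeros $w_j$ in the upper half-plane, and it factorizes there as
\begin{equation}
a(w)=e^{-iE}\prod_j\frac{w-w_j}{w-\bar w_j}\,\exp\Big[\frac i\pi\int\frac{\mu(t)\,dt}{t-w}\Big].
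\label{factor}
\end{equation}
On the rectangle $0\le s\le S$, $-\infty\le w\le0$, the function $A$ is continuous and nonzero. Following its argument around the boundary shows that $\arg a$ increases by exactly $E$ as $w$ goes from $-\infty$ to $0$. Comparison with Eq.~\eqref{factor} yields
\begin{equation}
E=\frac1\pi\int\frac{\mu(t)}{t}\,dt+2\sum_j\arg w_j,\qquad0<\arg w_j<\pi .
\label{trace}
\end{equation}

\subsection*{2. Upper bound along a horizontal line}

Let $G(w,w')=\ln|(w-\bar w')/(w-w')|$, and fix $0<y\le1/2$ and $x_0\ge1$. Since $\mu\le0$ on the negative axis, Eq.~\eqref{factor} gives, for $w=x+iy$,
\[
-\ln|a(w)|\le V(w):=\frac1\pi\int_0^\infty\frac{y\,\mu(t)\,dt}{(x-t)^2+y^2}+\sum_jG(w,w_j).
\]
We claim that
\begin{equation}
\int_{x_0}^\infty V(x+iy)\,\frac{dx}{x}\le\big(1+Cx_0^{-1/2}\big)\pi E .
\label{line}
\end{equation}

Consider $\Phi(w')=\int_{x_0}^\infty G(x+iy,w')\,dx/x$. Because $\int_{\mathbb R}G(x+iy,w')\,dx=2\pi\min(y,\operatorname{Im}w')$, this function is bounded and vanishes on the real axis. It is continuous, and harmonic away from the half-line $\{t+iy:t\ge x_0\}$. On that half-line we use $t/x\le1+(t-x)_+/x$ and $\ln(1+u^2)\le u^{3/2}$ to find
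\[
t\,\Phi(t+iy)=\frac12\int_{x_0}^\infty\ln\Big(1+\frac{4y^2}{(x-t)^2}\Big)\frac tx\,dx\le2\pi y+\sqrt2\,y^{3/2}\!\int_{x_0}^t\frac{dx}{x\sqrt{t-x}}\le2\pi y\Big(1+\sqrt{\frac{y}{2x_0}}\Big).
\]
Also $y/t\le(1+y^2/t^2)\arg(t+iy)$. Therefore
\[
\Phi(w')\le2\pi\big(1+Cx_0^{-1/2}\big)\arg w'
\]
on the half-line, and by the maximum principle in the whole upper half-plane.

Now put $w'=t+iv$ with $t>0$, divide by $2\pi v$, and let $v\to0$. Fatou's lemma gives
\[
\frac1\pi\int_{x_0}^\infty\frac{y}{(x-t)^2+y^2}\,\frac{dx}{x}\le\frac{1+Cx_0^{-1/2}}{t}.
\]
These two bounds and Eq.~\eqref{trace} prove Eq.~\eqref{line}.

\subsection*{3. Lower bound near each photon number}

Let $w=x+iy$ with $|x-m|\le1/2$. Then $|w-m|\le1$, $\operatorname{Im}z\le y/(2\sqrt x)$ and $|z-\sqrt m|\le1/\sqrt m$. Write $\Psi_w/\|\Psi_w\|=(u_1,u_2)$ and $I=\int_0^S|u_2|^2ds$. Equation~\eqref{KN} gives
\[
\frac{d}{ds}\ln\|\Psi_w\|^2=-2y|u_2|^2-4\operatorname{Im}z\,\operatorname{Im}(fu_1\bar u_2).
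\]
Let $\vartheta=\arcsin|u_2(S)|$, so that $|a(w)|=\|\Psi_w(S)\|\cos\vartheta$. Using $-\ln\cos^2\vartheta\ge\vartheta^2$ and $\int|f|\le\sqrt{SE}\le\tau$, we obtain
\begin{equation}
2V(w)\ge\vartheta^2+2yI-2y\tau/\sqrt x .
\label{decay}
\end{equation}

Next we compare the rays of $\Psi_w$ and $\Psi_m$. The evolution at $w=m$ is unitary. The Fubini--Study angle between the rays therefore grows no faster than the norm of the component, orthogonal to $u$, of the difference of the two generators applied to $u$. That norm is at most $|w-m||u_2|+|z-\sqrt m||f|$. The final rays make the angles $\vartheta$ and $\theta_m$ with $(1,0)$, so the triangle inequality gives
\[
\theta_m-\frac{\tau}{\sqrt m}\le\vartheta+|w-m|\sqrt{SI}\le\sqrt{\vartheta^2+2yI}\;\sqrt{1+\frac{S|w-m|^2}{2y}} .
\]
Together with Eq.~\eqref{decay},
\begin{equation}
2V(w)\ge\Big(\theta_m-\frac{\tau}{\sqrt m}\Big)_+^2\,\frac{2y}{2y+S|w-m|^2}-\frac{2y\tau}{\sqrt x}.
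\label{local}
\end{equation}

\subsection*{4. Summation}

Choose $y=S^{-1/2}$ and put $\gamma^2=y^2+2y/S$. The integral of the Lorentzian in Eq.~\eqref{local} over $|x-m|\le1/2$ is
\[
\frac{4y}{S\gamma}\arctan\frac1{2\gamma}=\frac{2\pi}{S}\big(1-O(\tau^{-1/2})\big).
\]
Let $m_0=\lceil\tau\rceil$ and $x_0=m_0-1/2$. We integrate Eq.~\eqref{local}, multiply by $1/m$, and sum over $m\ge m_0$. The last term contributes $O(1)$. Since $V\ge0$ and $1/m\le(1+1/2m_0)/x$, Eq.~\eqref{line} gives
\[
\sum_{m\ge m_0}\frac1m\Big(\theta_m-\frac{\tau}{\sqrt m}\Big)_+^2\le SE\big(1+O(\tau^{-1/2})\big)+O(\tau)\le\tau^2+O(\tau^{3/2}).
\]
Finally, $\theta_m^2\le(\theta_m-\tau/\sqrt m)_+^2+\pi\tau/\sqrt m$, and the extra terms add $O(\tau^{1/2})$ to the sum. The terms with $m<m_0$ add $O(\ln\tau)$. This proves Eq.~\eqref{limit}.

\section*{Appendix B: General analytical results for the sweeps}

Take $J$ large and $J^6\le m\le N$. Define
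\[
Z(\zeta)=\diag(e^{-i\zeta},e^{i\zeta}),\qquad R(\alpha,\psi)=\begin{pmatrix}\cos\alpha&-e^{-i\psi}\sin\alpha\\e^{i\psi}\sin\alpha&\cos\alpha\end{pmatrix}.
\]
For sweep $k$, put $g=\chi\sqrt m$, $m'=m-2\chi^2k$ and $\hat B=e^{-ims}B$. Note that $\hat B=B$ at both ends of the sweep. Equation~\eqref{KN} becomes
\[
A'=-ge^{i\Theta}\hat B,\qquad\hat B'=ge^{-i\Theta}A,\qquad\Theta'=d(s):=m'-e^{\kappa s},\quad\Theta(0)=0 .
\]
The resonance $d=0$ occurs at $s_*=\kappa^{-1}\ln m'$. We split the sweep at $s_*\pm\ell$, with $\ell=J^{1/3}(\kappa m)^{-1/2}$. Since $\kappa\ell=O(J^{-5/3})$ and $U:=e^{2\pi\kappa}\ge2N$, both points lie in $(0,2\pi)$.

\emph{Crossing.} On $|s-s_*|\le\ell$ we have $g\ell=O(J^{-2/3})$, so first-order perturbation theory is accurate to $O(J^{-4/3})$. With $v=\kappa m'$,
\[
\Theta(s)=\Theta(s_*)-\tfrac12v(s-s_*)^2+O(\kappa v\ell^3).
\]
The Fresnel integral then gives
\[
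g\int_{s_*-\ell}^{s_*+\ell}e^{-i\Theta}ds=g\sqrt{\frac{2\pi}{v}}\,e^{i\psi_k}+O\Big(\frac{g}{v\ell}+g\kappa v\ell^4\Big),\qquad\psi_k=\frac\pi4-\Theta(s_*).
\]
Both error terms are $O(J^{-4/3})$, and $g\sqrt{2\pi/v}=(\pi/2J)(1+O(J/m))$. The propagator across this zone is therefore $R(\pi/2J,\psi_k)+O(J^{-4/3})$.

Let $s_m=\kappa^{-1}\ln m$. Expanding $\Theta(s_*)=(m'\ln m'-m'+1)/\kappa$ about $m'=m$ gives
\begin{equation}
\psi_k=\psi_0+2k\chi^2s_m+O(1/m).
\label{psi}
\end{equation}

\emph{Outer zones.} Here $|d|\ge v\ell/2$, so $g/|d|=O(J^{-4/3})$. In the variables $(e^{-i\Theta/2}A,e^{i\Theta/2}\hat B)$ the Hamiltonian is $\frac d2\sigma_z+g\sigma_y$, in terms of the standard Pauli matrices. It is diagonalized by a rotation through $\arctan(2g/d)$, an angle that is monotone on each zone and of size $O(J^{-4/3})$. The nonadiabatic term has an integral bounded by the total variation of this angle. The mismatch of bases at the endpoints is of the same order.

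The eigenvalues are $\pm[d/2+g^2/d+O(g^4/|d|^3)]$. An antiderivative of $1/d$ is $v^{-1}\ln(e^{\kappa s}/|m'-e^{\kappa s}|)$. As $\ln m\le2\pi\kappa$, it shows that $\int g^2/|d|=O(1)$ on each zone, so the quartic term contributes $O(J^{-8/3})$. Each outer propagator is thus $Z(\int g^2/d)+O(J^{-4/3})$, with phases
\begin{align*}
\zeta_{in}&=\frac{g^2}{v}\big[\ln(m'-1)-\ln(e^{\kappa\ell}-1)\big],\\
\zeta_{out}&=\frac{g^2}{v}\Big[\ln\frac{U}{U-m'}+\ln(1-e^{-\kappa\ell})\Big].
\end{align*}
Here $g^2/v=(\chi^2/\kappa)(1+O(J/m))$ and $U\ge2m'$. Hence, up to $O(J^{-2})$, the phase $\zeta_{in}$ equals a number $\zeta$ independent of $k$, and $\zeta_{in}+\zeta_{out}$ equals $\xi:=\chi^2s_m$.

\emph{Product.} Sweep $k$ therefore has the propagator
\[
Z(\xi-\zeta)\,R\Big(\frac{\pi}{2J},\psi_0+2k\xi\Big)Z(\zeta)+O(J^{-4/3}),
\]
where Eq.~\eqref{psi} was used. The identity $R(\alpha,\psi+2k\xi)Z(k\xi)=Z(k\xi)R(\alpha,\psi)$ collects all rotations on one axis. Errors in a product of unitaries add, so the full propagator is
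\[
Z(J\xi-\zeta)\,R\Big(\frac\pi2,\psi_0\Big)Z(\zeta)+O(J^{-1/3}).
\]
This proves Eq.~\eqref{sweepresult}.

\section*{Appendix C: General analytical results for exact steering}

We prove the following elementary step. \emph{There are absolute constants $\varepsilon_0>0$ and $C$ such that, for any finite $\M$, any angles $0\le\varepsilon_m\le\varepsilon_0$ and any phases $\phi_m$, some $f\in L^2(0,4\pi)$ satisfies}
\[
\|f\|_2^2\le C\sum_{m\in\M}\varepsilon_m^2/m
\]
\emph{and has, at every $m\in\M$, the propagator $R(\varepsilon_m,\phi_m)$ followed by a diagonal unitary.}

Equation~\eqref{steer} follows from this. If $\phi_m$ is the current value of $\arg(B/A)$, taken arbitrary when $AB=0$, the step increases $\theta_m$ by $\varepsilon_m$. Use $J'=\lceil\pi/(2\varepsilon_0)+\sqrt Q\rceil$ steps, each with $\varepsilon_m$ equal to $1/J'$ of the initial deficit $\pi/2-\theta_m$. Then $S=4\pi J'$ and $E\le CQ/J'$, and Eq.~\eqref{cost} gives Eq.~\eqref{steer}.

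For infinite $\M$, apply this to increasing finite subsets with the same $J'$, and take a weak limit in $L^2(0,S)$. The propagator at fixed $m$ is weakly continuous on bounded sets of $L^2$. Indeed, each Dyson term pairs a tensor product of copies of $f$ and $\bar f$ with a fixed bounded kernel, and the series converges uniformly.

The proof of the step adapts the polynomial factorization used in the Shinnar--Le Roux method~\cite{Pauly} and in quantum signal processing~\cite{LYC}.

\subsection*{1. Factorization}

Fix $h>0$ and write $X^*(w)=\overline{X(\bar w)}$. Let $\mathcal K_n$ be the set of polynomial matrices
\[
W=\begin{pmatrix}X&-wY^*\\Y&X^*\end{pmatrix},\qquad X(0)=1,\quad\deg X\le n,\quad\deg Y<n,\quad\det W=(1+h^2w^2)^n .
\]
Then $\mathcal K_n\mathcal K_{n'}\subset\mathcal K_{n+n'}$, and $\mathcal K_0$ contains only the identity. The set $\mathcal K_1$ contains the matrices $F$ with
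\[
X=1-ihe^{-i\nu}w,\qquad Y=q,\qquad|q|^2=2h\sin\nu,\qquad0\le\nu\le\pi .
\]

Every $W\in\mathcal K_n$ is a product $F_n\cdots F_1$ of such matrices. To see this, note that $F(i/h)$ has rank one. For $0<\nu<\pi$, its kernel has slope $q/(e^{i\nu}-1)$, with squared modulus $h\cot(\nu/2)$ and arbitrary phase. The values $\nu=0,\pi$ give the two coordinate axes. So we can choose $F$ whose kernel at $i/h$ lies in that of the singular matrix $W(i/h)$. The product $W\operatorname{adj}F$ then vanishes at $i/h$, and by its symmetric form also at $-i/h$. Dividing it by $1+h^2w^2$ gives $WF^{-1}\in\mathcal K_{n-1}$, and induction completes the argument.

For $w<0$ we have $|X|^2>|w||Y|^2$. Let $\Lambda(W)$ be the continuous change of $\arg X$ as $w$ goes from $0$ to $-\infty$. The upper left entry of $W_1W_2$ is
\[
X_1X_2\Big(1-\frac{wY_1^*Y_2}{X_1X_2}\Big).
\]
The bracket has positive real part for $w<0$ and tends to $1$ at both ends, so $\Lambda$ is additive. Since $\Lambda(F)=\pi/2-\nu$,
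\begin{equation}
\sum_{j=1}^n\nu_j=\frac{n\pi}{2}-\Lambda(W).
\label{angles}
\end{equation}

\subsection*{2. Choice of the polynomials}

Fix $u_0\in C_c^\infty(0,4\pi)$ with $\sum_{j\in\mathbb Z}u_0(s+2\pi j)=1/2\pi$. Its transform $k(w)=\int u_0e^{-iws}ds$ decays rapidly, equals $1$ at $w=0$, and vanishes at the other integers. For $\gamma\in\mathbb R^{\M}$, set
\[
c_m=\frac{\sin\varepsilon_m}{\sqrt m}\,e^{i(\phi_m-\gamma_m)},\qquad u(s)=u_0(s)\sum_mc_me^{ims},\qquad b(w)=\int ue^{-iws}ds=\sum_mc_mk(w-m).
\]
Then $b(m)=c_m$ and $\|u\|_2^2\le C\sum\varepsilon_m^2/m$. For real $w$, the inequality $|w|/m\le1+|w-m|$ gives $\sqrt{|w|}\,|b(w)|\le C\varepsilon_0$. We fix $\varepsilon_0$ so that this is at most $1/2$.

Let $h=2\pi/n$, and define a polynomial $Y$ of degree less than $n$ by
\[
\frac{Y(w)}{(1+ihw)^n}=b_h(w):=\sum_{j=0}^{n-1}2h\,u(2hj)\,\frac{(1-ihw)^j}{(1+ihw)^{j+1}} .
\]
For real $w$, let $\tilde w=h^{-1}\arctan(hw)$. Poisson summation gives
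\[
b_h(w)=\frac{1}{1+ihw}\sum_{l\in\mathbb Z}b(\tilde w+l\pi/h).
\]
The terms with $l\ne0$ are smaller than any power of $h$, and $|w|/(1+h^2w^2)\le|\tilde w|$. So, for small $h$ and uniformly in $\gamma$,
\[
|w||b_h(w)|^2\le\tfrac12\quad(w\in\mathbb R),\qquad b_h(m)=c_m+o(1).
\]
The terms in the sum defining $b_h$ are orthogonal on the real line, which gives
\[
\int|b_h|^2dw=2\pi\sum_j2h|u(2hj)|^2=2\pi\|u\|_2^2+o(1).
\]

The polynomial $(1+h^2w^2)^n-wYY^*$ has degree $2n$ and is positive on the real line. It therefore equals $XX^*$ for a unique $X$ with $X(0)=1$ and all zeros in the lower half-plane. This defines $W\in\mathcal K_n$.

The rational function $a_h=X/(1-ihw)^n$ has no zeros or poles in the closed upper half-plane, and $|a_h|^2=1-w|b_h|^2$ on the real line. It has a representation like Eq.~\eqref{factor}, without Blaschke factors. Its argument thus changes by $\pi^{-1}\int\ln|a_h|\,dt/t$ from $0$ to $-\infty$, while that of $(1-ihw)^n$ changes by $n\pi/2$. Equation~\eqref{angles} becomes
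\begin{equation}
\sum_j\nu_j=-\frac1{2\pi}\int\frac{\ln(1-t|b_h|^2)}{t}\,dt\le\frac1\pi\int|b_h|^2dt\le C\sum_m\frac{\varepsilon_m^2}{m}+o(1).
\label{energy}
\end{equation}

\subsection*{3. Fixing the phases}

Let $\Gamma_m(\gamma)$ be the argument of $a_h(m)$, continued along the real axis from $a_h(0)=1$. The zeros of $X$ depend continuously on $\gamma$, so $\Gamma$ is continuous. It is also periodic in each $\gamma_m$, and hence bounded. By Brouwer's theorem it has a fixed point, which we choose as $\gamma$ for each $h$.

Pass to a sequence $h\to0$ along which every $e^{i\gamma_m}$ converges, and use the same symbols for the limits. Since $(1\pm ihm)^n\to e^{\pm2\pi im}=1$,
\begin{equation}
X(m)\to e^{i\gamma_m}\cos\varepsilon_m,\qquad\sqrt m\,Y(m)\to e^{i(\phi_m-\gamma_m)}\sin\varepsilon_m .
\label{target}
\end{equation}

\subsection*{4. Continuum limit}

Factor $W=F_n\cdots F_1$, and let $f_h=q_j/2h$ on the $j$th interval of length $2h$. Then $\|f_h\|_2^2=\sum_j\sin\nu_j$, which is bounded by Eq.~\eqref{energy}. On that interval, the generator of Eq.~\eqref{Btilde} minus the scalar $iw/2$ is
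\[
L_j=\begin{pmatrix}-iw/2&-w\bar f_h\\f_h&iw/2\end{pmatrix}.
\]
At fixed $w=m$, the norm of $F_j-(1+2hL_j)$ is at most $mh\nu_j$. The norm of $e^{2hL_j}-(1+2hL_j)$ is at most an $m$-dependent constant times $h^2+h\nu_j$. Both errors sum to zero as $h\to0$. All partial products stay bounded, because $\sum_j2h\|L_j\|$ is bounded. The scalar that we removed contributes $e^{2\pi im}=1$. So $W(m)$ differs from the propagator of Eq.~\eqref{Btilde} for $f_h$ by $o(1)$.

A subsequence of $f_h$ converges weakly to some $f$, with $\|f\|_2^2\le C\sum\varepsilon_m^2/m$. By weak continuity and Eq.~\eqref{target}, its propagator in the variables $(A,B)$ is exactly
\[
\diag(e^{i\gamma_m},e^{-i\gamma_m})\,R(\varepsilon_m,\phi_m)
\]
for every $m\in\M$. This completes the proof.

\end{document}
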